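\documentclass[a4paper,leqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title[Almost Lipschitz embeddings of proper metric spaces]{A short proof of the almost Lipschitz embeddability of proper subsets of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B85, 46B20}

\begin{abstract}
Baudier and Lancien proved that, for $p\in[1,\infty]$, the Banach spaces into which all proper subsets of $L_p$ almost Lipschitzly embed are exactly those containing the $\ell_p^n$'s uniformly. We give a short proof. The embedding is a single series of finite rank operators with scalar weights, and both of its estimates come from one inequality, with no case analysis. The constant improves from $144+\eps$ to $12+\eps$. The converse is obtained by a direct averaging argument.
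\end{abstract}

\maketitle

\section{Introduction}

A metric space is \emph{proper} when its closed bounded subsets are compact. Let $p\in[1,\infty]$, let $M$ be a proper subset of $L_p$, and let $Y$ be a Banach space containing the $\ell_p^n$'s uniformly. In general $M$ has no bi-Lipschitz embedding into $Y$. The main theorem of Baudier and Lancien \cite{BL15} says that it very nearly has one: for every $r<\frac1{16}$ and every continuous non-decreasing surjection $\mu\colon(0,\infty)\to(-\infty,0)$, some map $f\colon M\to Y$ satisfies
\begin{equation}\label{BL}
2^{\mu(\|x-y\|)}\,r\,\|x-y\|\le\|f(x)-f(y)\|\le 9\|x-y\|\qquad(x\ne y\in M).
\end{equation}
They also showed that the hypothesis on $Y$ is necessary. Their result sharpens the embeddings of proper spaces found in \cite{B12}.

The construction in \cite{BL15} uses a doubly indexed family of operators. The sum over one index handles the small distances inside a ball, an idea that goes back to \cite[Proposition 7.18]{BeLi}. The other index labels dyadic annuli, across which the maps are pasted by the barycentric gluing of \cite{B07,BL08}. The estimates are then split according to the annuli containing the two points. Netillard's later variant \cite{N}, which treats more general domains at the price of an additive error, keeps this scheme.

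In this note we show that one index suffices and that the annuli can be dispensed with. Our embedding is
\[
f(x)=\sum_{n=1}^\infty w_n(x)\,T_nx,
\]
where the $T_n$ are finite rank contractions and the $w_n$ are explicit positive functions of $\|x\|$. Letting weights vary slowly with the logarithm of the norm is the idea behind the logarithmic spiral gluing of Ostrovska and Ostrovskii \cite{OO} for locally finite spaces; see also Catrina and Ostrovskii \cite{CO}. What we add is to give the weights geometric tails and to control their \emph{relative} variation. The peak of the sequence $(w_n(x))_n$ then does the gluing, while its tail takes care of the small distances.

Section \ref{proper} contains the construction. It yields \eqref{BL} with $r=\frac1{16}$ and with $1$ in place of $9$. Section \ref{optimality} proves the converse, and the last section comments on the ingredients. All Banach spaces are real, and $L_p=L_p[0,1]$.

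\section{Almost Lipschitz embeddability of proper metric spaces}\label{proper}

We begin with the definition from \cite{BL15}.

\begin{defn}\label{def}
Let $\Phi$ be the set of continuous functions $\varphi\colon[0,\infty)\to[0,1)$ that vanish at $0$ and nowhere else. A metric space $(M,d)$ \emph{almost Lipschitzly embeds} into a Banach space $Y$ \emph{with constant $D\ge1$} if to every $\varphi\in\Phi$ there corresponds a map $f\colon M\to Y$ with
\[
\varphi(d(x,y))\,d(x,y)\le\|f(x)-f(y)\|\le D\,d(x,y)\qquad(x,y\in M).
\]
\end{defn}

The scaling factor allowed in \cite{BL15} can be absorbed into $f$, because the target is a normed space. We say that $Y$ contains the $\ell_p^n$'s \emph{$\lambda$-uniformly} if for each $n$ there is a linear map $S\colon\ell_p^n\to Y$ with $\lambda^{-1}\|u\|\le\|Su\|\le\|u\|$ for all $u$, and \emph{uniformly} if this holds for some $\lambda\ge1$.

Our first lemma provides the operators. Its proof uses only classical tools: conditional expectations, a dimension count, and Mazur's method for constructing basic sequences.

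\begin{lem}\label{operators}
Suppose that $Y$ contains the $\ell_p^n$'s $\lambda$-uniformly. Let $\eps\in(0,1)$, and let $(K_n)_{n\ge1}$ be compact subsets of $L_p\setminus\{0\}$. There are linear maps $T_n\colon L_p\to Y$ of norm at most $1$ such that, for every $n\ge 1$,
\begin{enumerate}[(i)]
\item $\|T_nz\|\ge\frac{1-\eps}{\lambda}\|z\|$ for all $z\in K_n$;
\item $\big\|\sum_kT_kz_k\big\|\ge\frac{1-\eps}{2}\|T_nz_n\|$ whenever $z_k\in L_p$ and $\sum_k\|z_k\|<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find a finite rank contraction $T_n$ satisfying (i), with range in any given closed subspace $Z\subset Y$ of finite codimension $N$. If $K_n$ is empty, take $T_n=0$. Otherwise let $a=\min_{z\in K_n}\|z\|>0$ and cover $K_n$ by finitely many balls of radius $\eps a/2$ centered at simple functions. These functions are constant on the pieces of a partition of $[0,1]$ into $m$ sets of positive measure. Averaging over the pieces is a contractive projection $P$ onto an isometric copy of $\ell_p^m$. It fixes the centers, so $\|Pz\|\ge\|z\|-\eps a\ge(1-\eps)\|z\|$ on $K_n$. Next take $S\colon\ell_p^{m(N+1)}\to Y$ as in the definition above, and split the coordinates into $m$ blocks of size $N+1$. Each block supports a unit vector of $S^{-1}(Z)$, since this subspace has codimension at most $N$. These $m$ vectors are disjointly supported, so there is a linear isometry $J$ from $P(L_p)$ onto their span. Put $T_n=SJP$.

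We now make these choices inductively. Once $T_1,\dots,T_n$ are known, pick a finite set $\Gamma_n$ in the unit ball of $Y^*$ such that $\max_{y^*\in\Gamma_n}|y^*(y)|\ge(1-\eps)\|y\|$ on the finite-dimensional space $T_1(L_p)+\dots+T_n(L_p)$. Choose $T_{n+1}$ with range in the common kernel of $\Gamma_1\cup\dots\cup\Gamma_n$. Let $s=\sum_kT_kz_k$, with partial sums $s_n$ and $s_0=0$. The functionals in $\Gamma_n$ take the same values at $s$ and at $s_n$, whence $(1-\eps)\|s_n\|\le\|s\|$. Since $T_nz_n=s_n-s_{n-1}$, (ii) follows.
\end{proof}

The second lemma provides the weights. Given $\eps\in(0,1)$, define for $x\in L_p$ and $n\ge1$
\[
\tau(x)=(1+\|x\|)^\eps,\qquad w_n(x)=\min\Big\{\frac{\tau(x)}{2^n},\,\frac{2^n}{\tau(x)}\Big\}.
\]

\begin{lem}\label{weights}
We have $\sum_nw_n(x)\le3$ for all $x$. Moreover, if $\|x\|\le\|y\|$, then
\begin{equation}\label{key}
|w_n(y)-w_n(x)|\,\|x\|\le\eps\,w_n(y)\,\|y-x\|.
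\end{equation}
\end{lem}

\begin{proof}
Write $\tau(x)=2^kb$ with $k$ an integer and $b\in[1,2)$. Summing two geometric series gives $\sum_nw_n(x)\le\frac2b+b\le3$.

Let $q=\frac{1+\|y\|}{1+\|x\|}\ge1$. Then $\tau(y)=q^\eps\tau(x)$, so $q^{-\eps}\le w_n(x)/w_n(y)\le q^\eps$. Therefore
\[
|w_n(y)-w_n(x)|\le(q^\eps-1)\,w_n(y)\le\eps(q-1)\,w_n(y),
\]
and $(q-1)\|x\|\le\|y\|-\|x\|\le\|y-x\|$.
\end{proof}

Here is the embedding theorem.

\begin{thm}\label{main}
Let $p\in[1,\infty]$ and let $Y$ be a Banach space containing the $\ell_p^n$'s $\lambda$-uniformly. Then every proper subset $M$ of $L_p$ almost Lipschitzly embeds into $Y$, with any constant $D>12\lambda$.
\end{thm}

Before the proof, we explain how to recover \eqref{BL}. To remove the dependence on $\lambda$ we use, as \cite{BL15} does, the following classical theorem of James and Krivine \cite{J,K} (see also \cite{MP}): \emph{a Banach space that contains the $\ell_p^n$'s uniformly contains them $\lambda$-uniformly for every $\lambda>1$.}

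\begin{cor}\label{universal}
If $Y$ contains the $\ell_p^n$'s uniformly, then every proper subset $M$ of $L_p$ almost Lipschitzly embeds into $Y$ with any constant $D>12$. In particular, for every continuous non-decreasing surjection $\mu\colon(0,\infty)\to(-\infty,0)$ there is a map $f\colon M\to Y$ with
\[
\tfrac1{16}\,2^{\mu(\|x-y\|)}\|x-y\|\le\|f(x)-f(y)\|\le\|x-y\|\qquad(x\neq y\in M).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $1<\lambda<D/12$. For the second assertion, note that $\mu(t)\to-\infty$ as $t\to0$, so that $\varphi=2^\mu$, extended by $\varphi(0)=0$, belongs to $\Phi$. Take $D=16$ and divide the embedding by $16$.
\end{proof}

The rest of the section contains the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\varphi\in\Phi$, and choose $\eps\in(0,1)$ so small that
\[
c:=\frac{1-\eps}{4}\Big(\frac{1-\eps}{\lambda}-\eps\Big)\ge\frac{3(1+\eps)}{D}.
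\]
This is possible because $D>12\lambda$. For $n\ge1$ let
\[
K_n=\big\{y-x\ \colon\ x,y\in M,\ \|x\|\le\|y\|,\ \tau(y)\le2^n\varphi(\|y-x\|)\big\}.
\]
The pairs $(x,y)$ occurring here form a closed subset of $M\times M$, which is bounded since $\tau(y)\le2^n$. As $M$ is proper, $K_n$ is compact. It does not contain $0$, because $\varphi(0)=0$ and $\tau\ge1$. Let $(T_n)_{n\ge1}$ be given by Lemma \ref{operators}, and define
\[
f(x)=\sum_{n=1}^\infty w_n(x)\,T_nx\qquad(x\in M).
\]
The series converges absolutely by Lemma \ref{weights}.

Consider distinct $x,y\in M$ with $\|x\|\le\|y\|$, and put $t=\|y-x\|$. Then
\[
f(y)-f(x)=\sum_{n=1}^\infty T_nz_n,\qquad\text{where } z_n=w_n(y)\,y-w_n(x)\,x,
\]
and inequality \eqref{key} says exactly that
\begin{equation}\label{close}
\|z_n-w_n(y)(y-x)\|\le\eps\,w_n(y)\,t.
\end{equation}

\medskip
\textbf{Part I: the upper estimate.} By \eqref{close},
\[
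\|f(y)-f(x)\|\le\sum_n\|z_n\|\le(1+\eps)\,t\sum_nw_n(y)\le3(1+\eps)\,t\le cD\,t.
\]

\medskip
\textbf{Part II: the lower estimate.} Let $n$ be the least integer with $\tau(y)\le2^n\varphi(t)$. Since $0<\varphi(t)<1\le\tau(y)$, it exists, $n\ge1$, and $\tau(y)\le2^n$. Thus $y-x\in K_n$ and, by minimality,
\[
w_n(y)=2^{-n}\tau(y)>\tfrac12\varphi(t).
\]
Using Lemma \ref{operators}(ii), and then Lemma \ref{operators}(i) together with \eqref{close}, we obtain
\[
\|f(y)-f(x)\|\ge\frac{1-\eps}{2}\|T_nz_n\|\ge\frac{1-\eps}{2}\Big(\frac{1-\eps}{\lambda}-\eps\Big)w_n(y)\,t\ge c\,\varphi(t)\,t.
\]
Hence $f/c$ is the required map.
\end{proof}

\section{Optimality}\label{optimality}

In \cite{BL15} the necessity of the hypothesis on $Y$ is deduced from an ultrapower argument, weak$^*$ differentiation outside Gauss null sets, and local reflexivity. We use instead the finite-dimensional statement below. The statement is not new: it is a form of Ribe's theorem \cite{R}, see also \cite{HM}. The idea of its proof is taken from Bourgain's discretization theorem \cite{Bo,GNS}, where one looks for a scale at which averaging the derivative causes almost no cancellation. Since we need no bound on this scale, an extremal choice of the map will locate it.

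Let $E\ne\{0\}$ be a finite-dimensional normed space with open unit ball $U$, let $Y$ be a Banach space, and fix $D\ge1$. Call a map $g\colon U\to Y$ \emph{$\theta$-admissible} if
\[
\|x-y\|-\theta\le\|g(x)-g(y)\|\le D\|x-y\|\qquad(x,y\in U).
\]

\begin{lem}\label{linear}
Suppose that $\theta$-admissible maps exist for all $\theta>0$. Then for every $\eps\in(0,\frac14)$ there is a linear map $A\colon E\to Y$ with $(1-4\eps)\|v\|\le\|Av\|\le D\|v\|$ for all $v\in E$.
\end{lem}

\begin{proof}
For a $\theta$-admissible map $g$ and a probability measure $\nu$ on $rU$, where $0<r\le\frac14$, set
\[
g_\nu(x)=2\int g(\tfrac x2+z)\,d\nu(z)\qquad(x\in U).
\]
This map is $D$-Lipschitz and $\|g_\nu(x)-2g(\frac x2)\|\le2Dr$, so it is $(2\theta+4Dr)$-admissible. It is of class $C^1$ if $g$ is, or if $\nu$ has a smooth compactly supported density. In particular, the set $\cG_\theta$ of $\theta$-admissible $C^1$ maps is nonempty for every $\theta>0$.

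Let $V$ be a finite $\frac\eps D$-net in the unit sphere of $E$, and put
\[
m(\theta)=\inf_{g\in\cG_\theta}\ \sup_{x\in U}\ \sum_{v\in V}\|g'(x)v\|.
\]
As $\theta$ decreases to $0$, $m(\theta)$ increases to a limit $m\le D|V|$. Fix $r\in(0,\frac14]$ with $m(6Dr)>m-\eps$, and from now on let $\nu$ be the normalized Lebesgue measure on $rU$.

If $g\in\cG_\theta$, $v\in V$ and $[a,a+\ell v]\subset U$ with $\ell\ge0$, then
\[
\int_0^\ell\big(1-\|g'(a+sv)v\|\big)\,ds\le\ell-\|g(a+\ell v)-g(a)\|\le\theta.
\]
Apply this to the chords of $\frac x2+rU$ parallel to $v$. Fubini's theorem gives a constant $C$, depending only on $E$, $V$ and $r$, such that for all $x\in U$ and $v\in V$,
\begin{equation}\label{chords}
a_v(x):=\int\|g'(\tfrac x2+z)v\|\,d\nu(z)\ge1-C\theta.
\end{equation}

Now choose $\theta\in(0,r]$ with $C\theta\le\eps$, and $g\in\cG_\theta$ with $\sum_{v}\|g'(\cdot)v\|\le m+\eps$ on $U$. Since $g_\nu\in\cG_{6Dr}$, there is a point $x\in U$ at which
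\[
A:=g_\nu'(x)=\int g'(\tfrac x2+z)\,d\nu(z)
\]
satisfies $\sum_v\|Av\|>m-\eps$. On the other hand $\sum_va_v(x)\le m+\eps$. The numbers $a_v(x)-\|Av\|$ are nonnegative and their sum is therefore less than $2\eps$. By \eqref{chords}, $\|Av\|\ge1-3\eps$ for every $v\in V$. Finally $\|A\|\le D$, so $\|Av\|\ge1-4\eps$ on the whole unit sphere.
\end{proof}

\begin{prop}\label{test}
Let $(E_n)_{n\ge1}$ be nonzero finite-dimensional subspaces of a Banach space, with closed unit balls $B_{E_n}$, and let $K=\bigcup_n\frac1nB_{E_n}$. Then $K$ is compact. If $K$ almost Lipschitzly embeds into $Y$ with constant $D$, and $\lambda>D$, then every $E_n$ embeds linearly into $Y$ with distortion at most $\lambda$.
\end{prop}

\begin{proof}
The sets $\frac1nB_{E_n}$ are compact, contain $0$, and have diameters tending to $0$, so $K$ is compact. Given $n$ and $\theta>0$, let $f\colon K\to Y$ correspond to $\varphi(t)=t/(t+\theta/n)$. Since $t\varphi(t)\ge t-\theta/n$, the map $x\mapsto nf(x/n)$ is $\theta$-admissible on the open unit ball of $E_n$. Apply Lemma \ref{linear}.
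\end{proof}

We can now state the full characterization of \cite{BL15}. Let $K^{(p)}$ be the compact set of Proposition \ref{test} when $E_n=\ell_p^n$ is spanned by the first $n$ unit vectors of $\ell_p$ (of $c_0$ if $p=\infty$).

\begin{cor}
For $p\in[1,\infty]$ and a Banach space $Y$, the following are equivalent.
\begin{enumerate}[(i)]
\item $Y$ contains the $\ell_p^n$'s uniformly.
\item Every proper subset of $L_p$ almost Lipschitzly embeds into $Y$.
\item The compact set $K^{(p)}$ almost Lipschitzly embeds into $Y$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{main} gives (i)$\Rightarrow$(ii). Since $\ell_p$ is isometric to a subspace of $L_p$, (ii)$\Rightarrow$(iii). Proposition \ref{test} gives (iii)$\Rightarrow$(i).
\end{proof}

\section{Concluding Remarks}

The theorem of James and Krivine is the only deep result that we have used, and it enters only in Corollary \ref{universal}. Neither Theorem \ref{main} nor the characterization above depends on it. Some such input is unavoidable for a universal constant. Indeed, by Proposition \ref{test}, Corollary \ref{universal} itself implies that uniform containment of the $\ell_p^n$'s improves to $13$-uniform containment.

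\smallskip

The structure of $L_p$ appears only in the first paragraph of the proof of Lemma \ref{operators}. Theorem \ref{main} therefore holds, with the same proof, for proper subsets of any Banach space $X$ with the following property: for every $\eps\in(0,1)$, every compact $K\subset X\setminus\{0\}$ and every closed finite-codimensional subspace $Z\subset Y$, there is a finite rank contraction $T\colon X\to Z$ with $\|Tz\|\ge\frac{1-\eps}{\lambda}\|z\|$ on $K$.

\smallskip

The separate result of \cite{BL15} on nearly isometric embeddings of stable metric spaces relies on other methods and is not considered here.

\end{document}
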